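\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathcal C}}

\begin{document}

\title{Short Proofs for Optimal Ternary Cyclic Codes of Distance Four and Five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Li, Helleseth, Ding and Tang solved a problem of Ding and Helleseth on
ternary cyclic $[3^m-1,3^m-1-2m,4]$ codes, and constructed ternary cyclic
$[3^m-1,3^m-2-2m,5]$ codes from perfect nonlinear monomials. This paper gives
short, self-contained proofs of both results in their full generality. For the
first, a codeword of weight three would give $\F_{3^m}$ a subfield of degree
two, three or four, so no polynomial has to be factored. For the second, a
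change of signs turns the parity-check columns into points on the graph of the
monomial. This removes the case analysis on quadratic characters, and shows in
addition that the codes are monomially equivalent to those of Carlet, Ding and
Yuan.
\end{abstract}

\section{Introduction}

Fix an integer $m>1$, put $q=3^m$ and $s=(q-1)/2$, and let $\alpha$ generate
$\F_q^*$. A ternary $[n,\kappa,d]$ code is a subspace of $\F_3^n$ of dimension
$\kappa$ whose least nonzero Hamming weight is $d$. Its {\em redundancy} is
$n-\kappa$. It is {\em optimal} if no ternary linear code with the same length
and dimension has a larger minimum distance. Index the coordinates of
$\F_3^{q-1}$ by $x=1,\alpha,\ldots,\alpha^{q-2}$, and for integers
$j_1,\ldots,j_l$ let
\[
 \C_{(j_1,\ldots,j_l)}=\Big\{(c_x)\in\F_3^{q-1}:\
 \sum_{x\in\F_q^*}c_x\,(x^{j_1},\ldots,x^{j_l})=0\Big\}.
\]
This is the cyclic code generated by the least common multiple of the minimal
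polynomials of $\alpha^{j_1},\ldots,\alpha^{j_l}$ over $\F_3$. In each theorem
below, the dimension obtained shows that this least common multiple is their
product.

Carlet, Ding and Yuan \cite{CDY} obtained optimal codes $\C_{(1,k)}$ and
$\C_{(0,1,k)}$ from perfect nonlinear (PN) monomials $x^k$. Ding and Helleseth
\cite{DH} gave a criterion for $\C_{(1,e)}$ to be a $[q-1,q-1-2m,4]$ code, and
asked whether $e=2(3^{m-1}-1)$ gives such a code for every prime $m\ge5$. Li,
Li, Helleseth, Ding and Tang \cite[Thm.~2]{LLHDT} showed that it does whenever
$\gcd(m,6)=1$. They verified the criterion by factoring two polynomials of
degree eight, and obtained seven more exponents by further factorizations. They
also proved that $\C_{(1,e,s)}$ is an optimal $[q-1,q-2-2m,5]$ code for
exponents $e$ derived from PN monomials, and for $e=2$ when $m$ is even
\cite[Thms.~7--9]{LLHDT}. That proof treats weights three and four separately
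for each parity of $m$, with cases according to the entries of a codeword and
the quadratic characters of its positions. Accounts of later work can be found
in \cite{BZ,WYZZ}; we know of no shorter published proofs of these theorems.

In this paper we reprove the two main results of \cite{LLHDT}: Theorem~2 there
in Section~\ref{sec-four}, and Theorems~7--9 there in Section~\ref{sec-five}.
The seven additional exponents of distance four are not considered. We use only
basic facts on finite fields and the sphere packing bound. For distance four, a
symmetric substitution produces a quartic, of which only the degree matters.
For distance five, we show that each code $\C_{(1,e,s)}$ in question is
equivalent to a code $\C_{(0,1,k)}$ with $x^k$ PN, whose parameters can be
derived in a few lines.

Several ingredients have earlier sources. Our change of signs shifts the
defining set by $s$, and equivalences of cyclic codes induced by affine maps of
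defining sets are well known; see \cite{DL}. For codes with two zeros, Zha, Hu,
Liu and Cao \cite{ZHLC} linked $\C_{(1,e)}$ with $\C_{(1+s,e+s)}$. For odd $m$,
Li, Li, Helleseth and Ding \cite{LLHD} used the congruence of
Theorem~\ref{thm-odd} to interchange two monomials in an exponential sum, and
so showed that the duals of $\C_{(1,e)}$ and $\C_{(1,k)}$ have the same weight
distribution. These are the closest precedents we know for the equivalences in
Section~\ref{sec-five}. All the lemmas below are known, and their proofs are
included so that no step rests on a citation.

\section{Auxiliary results about linear codes and PN monomials}

We call $(x^{j_1},\ldots,x^{j_l})$ the {\em column} of $\C_{(j_1,\ldots,j_l)}$
at $x$, so that codewords are the $\F_3$-linear relations among the columns.
Applying one invertible $\F_3$-linear map to all columns does not change the
code. In particular, the exponents may be reordered, and any exponent $j$ may be
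replaced by $3j$. Permuting the columns and negating some of them gives a
{\em (monomially) equivalent} code, which has the same parameters.

\begin{Lemma}\label{lem-pack}
A ternary linear code of length $n\ge q-2$ and minimum distance at least $5$
has redundancy at least $2m+1$.
\end{Lemma}

\begin{IEEEproof}
Let $\rho$ be the redundancy. Since $q\ge9$, we have $n\ge7q/9$, and the sphere
packing bound gives
$3^\rho\ge1+2n+4\binom n2=1+2n^2>\frac{98}{81}q^2>3^{2m}$.
\end{IEEEproof}

A monomial $x^k$ with $k\ge1$ is {\em PN} over $\F_q$ if
$x\mapsto(x+\delta)^k-x^k$ is injective on $\F_q$ for every $\delta\in\F_q^*$.
By homogeneity it suffices to test $\delta=1$. The exponent of a PN monomial is
even, because for odd $k$ the function $(x+1)^k-x^k$ equals $1$ at both $0$ and
$-1$.

The next lemma serves only to supply explicit exponents. It is not used in the
proofs of the three theorems.

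\begin{Lemma}\label{lem-list}
The monomial $x^k$ is PN over $\F_q$ if
\begin{enumerate}
\item $k=3^h+1$, where $h\ge0$ and $m/\gcd(m,h)$ is odd \cite{DO} (this includes
$k=2$); or
\item $k=(3^h+1)/2$, where $h\ge 1$ and $\gcd(h,2m)=1$ \cite{CM}.
\end{enumerate}
\end{Lemma}

\begin{IEEEproof}
1) Here $(x+1)^k-x^k=x^{3^h}+x+1$, so we must show that $x^{3^h}=-x$ forces
$x=0$. Iterating this equation $m/\gcd(m,h)$ times gives $x=-x$.

2) We use the Dickson polynomial argument of Coulter and Matthews. Since
$x-1=(x+1)+1$, it suffices to show that $D(x)=(x-1)^k-(x+1)^k$ is injective.
Write $x=z+z^{-1}$ with $z\in\F_{q^2}^*$. Then $x\mp1=(z\pm1)^2/z$, whence
$D(x)=-(z^{k-1}+z^{1-k})$. The number $k-1=(3^h-1)/2$ is odd and
$\gcd(3^h-1,q^2-1)=2$, so $k-1$ is prime to $q^2-1$. Thus $D(x)$ determines the
pair $\{z^{k-1},z^{1-k}\}$, hence $\{z,z^{-1}\}$, and hence $x$.
\end{IEEEproof}

\section{The problem of Ding and Helleseth on the codes $\C_{(1,e)}$}
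\label{sec-four}

The degree over $\F_3$ of an element of $\F_q$ divides $m$. So if
$\gcd(m,6)=1$, then
\begin{equation}\label{eq-degree}
 \text{every element of $\F_q$ of degree at most $4$ over $\F_3$ lies in $\F_3$.}
\end{equation}

\begin{Theorem}{\rm(\cite[Thm.~2]{LLHDT})}\label{thm-four}
If $\gcd(m,6)=1$ and $e=2(3^{m-1}-1)$, then $\C_{(1,e)}$ is an optimal
$[q-1,q-1-2m,4]$ code.
\end{Theorem}

\begin{IEEEproof}
As $3e\equiv-4\pmod{q-1}$, the code is $\C_{(1,-4)}$. As $q\equiv3\pmod4$, the
element $\alpha^{-4}$ has order $(q-1)/2>q/3$. It therefore lies in no proper
subfield and is not conjugate to $\alpha$, so the redundancy is $2m$. By
Lemma~\ref{lem-pack}, it remains to exclude weights $1$, $2$ and $3$.

The columns $(x,x^{-4})$ are nonzero and distinct, and none is the negative of
another because $(-x)^{-4}\ne-x^{-4}$. This excludes weights $1$ and $2$. Up to
sign, a codeword of weight $3$ has entries $1,1,\varepsilon$ at distinct
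positions $a,b,c$, where $\varepsilon=\pm1$. Thus
\[
 a+b+\varepsilon c=0,\qquad a^{-4}+b^{-4}+\varepsilon c^{-4}=0.
\]
Both equations are homogeneous, so we may take $c=\varepsilon$. Then $a+b=2$,
and we write $a=1+t$, $b=1-t$. Since $a$ and $b$ are distinct and nonzero,
$t\notin\F_3$. Multiplied by $(ab)^4$, the second equation becomes
\begin{equation}\label{eq-quartic}
 2(1+t^4)+\varepsilon(1-t^2)^4=0.
\end{equation}
So $t^2$ is a root of a quartic over $\F_3$, and $t^2\in\F_3$ by
(\ref{eq-degree}). Applying (\ref{eq-degree}) again gives $t\in\F_3$, a
contradiction.
\end{IEEEproof}

\begin{Example}
For $m=5$ we have $e=160$, and $\C_{(1,160)}=\C_{(1,-4)}$ is a $[242,232,4]$
code.
\end{Example}

\section{The codes $\C_{(1,e,s)}$ with parameters $[3^m-1,3^m-2-2m,5]$}
\label{sec-five}

We begin with the codes of Carlet, Ding and Yuan. The proof is the standard
observation that the graph of a PN function is a Sidon set, combined with the
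link between Sidon sets and affine independence over $\F_3$ (compare
\cite[Thm.~3.2]{HTW}). It is the only place in this section where codewords are
examined.

\begin{Lemma}{\rm(\cite{CDY})}\label{lem-graph}
If $x^k$ is PN over $\F_q$, then $\C_{(0,1,k)}$ is an optimal $[q-1,q-2-2m,5]$
code.
\end{Lemma}

\begin{IEEEproof}
Let $P(y)=(1,y,y^k)$ be the column at $y$. The entries of a codeword sum to
zero. Hence, up to sign and order, the nonzero entries of a codeword of weight
between $1$ and $4$ are $(1,-1)$, $(1,1,1)$ or $(1,1,-1,-1)$. The first pattern
is impossible because the columns are distinct. Each of the other two gives
\[
 P(a)+P(b)=P(c)+P(d),\qquad \{a,b\}\cap\{c,d\}=\emptyset,
\]
where $d=c$ for the pattern $(1,1,1)$. Put $\delta=a-c=d-b\ne0$. Then
$(y+\delta)^k-y^k$ takes the same value at $y=c$ and $y=b$, although $x^k$ is
PN. So the minimum distance is at least $5$.

The columns lie in $\F_3\times\F_q^2$, so the redundancy is at most $2m+1$, and
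equality holds by Lemma~\ref{lem-pack}. If any linear code of this length and
redundancy had distance at least $6$, deleting a coordinate would give length
$q-2$, redundancy $2m$ and distance at least $5$. This contradicts
Lemma~\ref{lem-pack}.
\end{IEEEproof}

Let $\eta(x)=x^s\in\{1,-1\}$ be the quadratic character of $\F_q^*$, and recall
that $\eta(-1)=(-1)^m$. Write the column of $\C_{(1,e,s)}$ at $x$ as
$(\eta(x),x,x^e)$ and multiply it by the sign $\eta(x)$. We find that
$\C_{(1,e,s)}$ is equivalent to the code with columns
\begin{equation}\label{eq-columns}
 \big(1,\ \eta(x)x,\ \eta(x)x^e\big),\qquad x\in\F_q^*.
\end{equation}
We now take the second entry as a new variable if $m$ is even, and the third
entry if $m$ is odd.

\subsection{Codes of minimum distance five for even $m$}

\begin{Theorem}\label{thm-even}
Let $m$ be even, let $x^k$ be PN over $\F_q$, and let $e=s+k$. Then
$\C_{(1,e,s)}$ is equivalent to $\C_{(0,1,k)}$, and is an optimal
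$[q-1,q-2-2m,5]$ code.
\end{Theorem}

\begin{IEEEproof}
Put $y=\eta(x)x$. Since $\eta(-1)=1$, we have $\eta(y)=\eta(x)$ and
$x=\eta(y)y$, so $x\mapsto y$ permutes $\F_q^*$. Since $k$ is even,
$\eta(x)x^e=x^k=y^k$. Thus the column (\ref{eq-columns}) is $(1,y,y^k)$, and
Lemma~\ref{lem-graph} applies.
\end{IEEEproof}

\begin{Corollary}{\rm(\cite[Thms.~7 and 8]{LLHDT})}\label{cor-even}
For even $m$, the code $\C_{(1,e,s)}$ is an optimal $[q-1,q-2-2m,5]$ code in each
of the following cases:
\begin{enumerate}
\item $e=s+2$;
\item $e=s+3^h+1$, with $m/\gcd(m,h)$ odd;
\item $e=s+(3^h+1)/2$, with $h$ odd and $\gcd(m,h)=1$;
\item $e=2$.
\end{enumerate}
\end{Corollary}

\begin{IEEEproof}
Theorem~\ref{thm-even} and Lemma~\ref{lem-list} give 1)--3). For $h=m-1$, the
exponent in 3) satisfies $3e=3s+(q+3)/2=4s+2\equiv2\pmod{q-1}$. So the code in
4) is one of the codes in 3).
\end{IEEEproof}

Case 4) reflects the known fact that $x^{s+2}$ is PN for even $m$; see
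\cite{HS}.

\begin{Example}
For $m=4$, the $[80,71,5]$ codes $\C_{(1,42,40)}$ and $\C_{(1,2,40)}$ of
\cite{LLHDT} are equivalent to $\C_{(0,1,2)}$ and $\C_{(0,1,14)}$, respectively.
\end{Example}

\subsection{Codes of minimum distance five for odd $m$}

With $r=2k$, the following theorem contains \cite[Thm.~9]{LLHDT}. The hypothesis
$\gcd(r,q-1)=2$ stated there is a consequence of the congruence.

\begin{Theorem}\label{thm-odd}
Let $m$ be odd, let $x^k$ be PN over $\F_q$, and let $e$ be an even integer with
$2ke\equiv2\cdot3^\tau\pmod{q-1}$ for some $\tau\ge0$. Then $\C_{(1,e,s)}$ is
equivalent to $\C_{(0,1,k)}$, and is an optimal $[q-1,q-2-2m,5]$ code.
\end{Theorem}

\begin{IEEEproof}
Put $y=\eta(x)x^e$. Since $\eta(-1)=-1$ and $e$ is even, $\eta(x)x$ is a square
and $\eta(y)=\eta(x)$. The congruence gives $y^{2k}=x^{2\cdot3^\tau}$, so
$y^k=\pm(\eta(x)x)^{3^\tau}$. As $k$ is even, $y^k$ is a square, while $-1$ is
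not. Therefore
\[
 y^k=(\eta(x)x)^{3^\tau}.
\]
In particular $x^{3^\tau}=\eta(y)y^k$, so $x\mapsto y$ is injective and permutes
$\F_q^*$. The invertible $\F_3$-linear map $(u,v,w)\mapsto(u,w,v^{3^\tau})$ sends
the column (\ref{eq-columns}) to $(1,y,y^k)$, and Lemma~\ref{lem-graph} applies.
\end{IEEEproof}

\begin{Example}
The following codes appear in \cite{LLHDT}.
\begin{enumerate}
\item For $m=5$ we have $4\cdot182\equiv2\pmod{242}$, so the $[242,231,5]$ code
$\C_{(1,182,121)}$ is equivalent to $\C_{(0,1,2)}$.
\item For $m=7$ we have $20\cdot112\equiv2\cdot3^3\pmod{2186}$, so the
$[2186,2171,5]$ code $\C_{(1,112,1093)}$ is equivalent to $\C_{(0,1,10)}$.
\end{enumerate}
\end{Example}

\begin{Remark}
As noted in \cite{LLHDT}, the codes $\C_{(1,e,s)}$ and $\C_{(0,1,k)}$ have
different generator polynomials. Under the hypotheses of
Theorem~\ref{thm-even} or Theorem~\ref{thm-odd}, the equivalence shows that they
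nevertheless have the same weight distribution, and so do their duals.
\end{Remark}

\section{Conclusions}

The two main results of \cite{LLHDT} were proved without polynomial
factorization, without the criterion of \cite{DH}, and without case distinctions
on the quadratic characters of positions. For $e=2(3^{m-1}-1)$, the condition
$\gcd(m,6)=1$ excludes weight three because it leaves no subfield of degree two,
three or four. The codes of distance five, for both parities of $m$ and
including the case $e=2$, arise from the codes $\C_{(0,1,k)}$ of \cite{CDY} by
explicit signed permutations of the coordinates.

\end{document}
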